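\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\theoremstyle{remark}
\newtheorem{pg}[subsection]{}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\mls}[1]{\mathscr{#1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Dq}{D_{\mathrm{qcoh}}}
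\newcommand{\ltimesover}[1]{\times^{\mathbf L}_{#1}}
\newcommand{\Gm}{\mathbf G_m}

\title{Derived equivalences over the whole base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ and $Y$ be smooth projective varieties mapping to a separated scheme $T$. We show that the kernel of a derived equivalence between $X$ and $Y$ comes from the derived fiber product over $T$ as soon as it is set-theoretically supported there. This follows from a necessary and sufficient descent criterion, which extends a theorem of Lieblich and Olsson and requires no flatness. As a consequence, their generic results on the canonical and Albanese fibrations hold over the whole base. For the canonical fibration, the ordinary fiber product always suffices in Kodaira dimension at most one, and fails to suffice in every higher Kodaira dimension.
\end{abstract}
\maketitle

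\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Phi:D(X)\to D(Y)$ be an equivalence between the derived categories of two smooth projective varieties, with kernel $P$, and let $f:X\to T$ and $g:Y\to T$ be morphisms. Lieblich and Olsson \cite{LO} ask when $P$ is the pushforward of a complex on $X\times_TY$. Their main theorem \cite[1.1]{LO} gives a sufficient condition. It requires that $f$ or $g$ be flat, that $P$ be perfect with $\mathrm{pr}_{1*}\mls RHom(P,P)\in D^{\geq0}(X)$, and that one supply an isomorphism between the two natural pushforwards of $P$ to $X\times T\times Y$. They apply it to the canonical and Albanese fibrations, over a dense open subset of the base.

Caucci and Lombardi \cite[3.0.1]{CL} extended the second application to certain quotients of the Albanese variety, again over a dense open subset. What was known over the remaining points concerns the set-theoretic support of $P$ \cite{Toda,LO,CLP}, or needs further assumptions on $P$ \cite[1.1]{Toda}. In this article we treat the whole base. As suggested in \cite[2.7]{LO}, we use the derived fiber product, and we prove that its use cannot be avoided. The relation between complexes on it and linear functors is due to Ben-Zvi, Francis, and Nadler \cite[4.7]{BZFN}.

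The basic results hold for arbitrary schemes. Let $S$ be a scheme, let $T$ be a separated $S$-scheme, and let
$$
f:X\to T,\qquad g:Y\to T
$$
be morphisms of $S$-schemes. There is a closed immersion of derived schemes
$$
\epsilon:X\ltimesover{T}Y\to W:=X\ltimesover{S}Y,
$$
and $W$ is the usual product if $X$ or $Y$ is flat over $S$. A \emph{descent} of $P\in\Dq(W)$ is a pair $(P_0,\lambda)$ with $P_0\in\Dq(X\ltimesover TY)$ and $\lambda:\epsilon_*P_0\simeq P$. For $V\subset T$ open, write $P_V$ for the restriction of $P$ to $W_V:=f^{-1}(V)\ltimesover Sg^{-1}(V)$. Call $V$ \emph{small} if it is affine and maps into an affine open subset of $S$.

\begin{thm}\label{T:criterion}
Let $P\in\Dq(W)$, and assume that $\Ext^i(P_V,P_V)=0$ for all $i<0$ and all small $V$. Then $P$ descends to $X\ltimesover TY$ if and only if the following hold.
\begin{enumerate}
\item[(a)] $P$ is set-theoretically supported on $X\times_TY$.
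\item[(b)] For every small $V$ and every $a\in\Gamma(V,\OO_T)$, the functions $f^*a$ and $g^*a$ induce the same endomorphism of $P_V$ in the derived category.
\end{enumerate}
In this case the space of descents is contractible.
\end{thm}

This contains \cite[1.1]{LO}; see \ref{P:compare}. For kernels of equivalences only condition (a) remains. We say that $P$ is \emph{simple over $X$} if for every open $U\subset X$ the restriction of $P$ to $U\ltimesover SY$ has no negative self-extensions and has endomorphism ring $\Gamma(U,\OO_X)$, acting by multiplication.

\begin{thm}\label{T:support}
Assume that $X$ is reduced and $P$ is simple over $X$. This holds, for example, if $P$ is the kernel of a fully faithful functor between smooth projective varieties over a field. Then $P$ descends to $X\ltimesover TY$ if and only if it is set-theoretically supported on $X\times_TY$, and the descent is unique.
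\end{thm}

For the applications, $X$ and $Y$ are smooth projective varieties over an arbitrary field $k$, and $\Phi:D(X)\to D(Y)$ is an equivalence with kernel $P$.

\begin{pg}[Canonical fibration]
The equivalence identifies the canonical ring $R:=\bigoplus_{n\geq0}\Gamma(X,K_X^{\otimes n})$ with that of $Y$ \cite{Orlov,Toda}. Assume that the Kodaira dimension $\kappa$ is nonnegative, and set
$$
T:=\Proj(R),\qquad \mls T:=[\Spec(R)/\Gm].
$$
The canonical bundles and their sections define morphisms $X\to\mls T$ and $Y\to\mls T$, which are defined everywhere. On the complements $U_X$ and $U_Y$ of the stable base loci they induce morphisms $c_X:U_X\to T$ and $c_Y:U_Y\to T$.
\end{pg}

\begin{thm}\label{T:canonical}
\textup{(i)} The kernel $P$ is the pushforward of a complex on $X\ltimesover{\mls T}Y$.

\textup{(ii)} The support of $P$ meets $U_X\times Y$ and $X\times U_Y$ in the same set, and $P|_{U_X\times U_Y}$ descends uniquely to $U_X\ltimesover TU_Y$.

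\textup{(iii)} Over a dense open subset $A\subset T$, this descent is a complex on the ordinary fiber product. One can take $A=T$ if $\kappa\leq1$, and one can take $T\setminus A$ of codimension at least $2$ if $R$ is finitely generated.

The same statements hold for the anticanonical ring.
\end{thm}

\begin{cor}\label{C:fibers}
\textup{(i)} For every $t\in T$, the derived fibers of $c_X$ and $c_Y$ over $t$ have equivalent quasi-coherent derived categories.

\textup{(ii)} The same holds for the derived zero loci in $X$ and $Y$ of any homogeneous elements $s_1,\dots,s_r\in R$, and the equivalence matches their connected components. If two corresponding components $C$ and $C^\dagger$ have codimension $r$, then $D(C)\simeq D(C^\dagger)$. In particular, corresponding pluricanonical divisors are always derived equivalent.
\end{cor}

\begin{remark}
The existence of some dense $A$ is \cite[1.3]{LO}. The equivalence $D(C)\simeq D(C^\dagger)$ was proved by Toda \cite[1.1]{Toda} under the further assumption that the kernels of $\Phi$ and $\Phi^{-1}$ restrict to shifts of sheaves on $C\times Y$.
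\end{remark}

\begin{pg}[Albanese fibration]
For an abelian subvariety $B\subset\Pic^0_X$, let $c_B:X\to\mathbf T_B$ be the corresponding quotient of the Albanese torsor. It is a torsor under the dual of $B$. Let
$$
\rho:\Pic^0_{X_{\bar k}}\times\mathrm{Aut}^0_{X_{\bar k}}\simeq\Pic^0_{Y_{\bar k}}\times\mathrm{Aut}^0_{Y_{\bar k}}
$$
be Rouquier's isomorphism. Following \cite{CL,CLP}, we call $B$ \emph{Rouquier-stable} if $\rho(B_{\bar k})\subset\Pic^0_{Y_{\bar k}}$.
\end{pg}

\begin{thm}\label{T:albanese}
There is a morphism $g:Y\to\mathbf T_B$ for which $P$ descends to $X\ltimesover{\mathbf T_B}Y$ if and only if $B$ is Rouquier-stable. In this case:
\begin{enumerate}
\item[(i)] $g$ is unique, and it identifies $\mathbf T_B$ with $\mathbf T_{B'}$ for an abelian subvariety $B'\subset\Pic^0_Y$ with $B'_{\bar k}=\rho(B_{\bar k})$;
\item[(ii)] the derived fibers of $c_B$ and $g$ over every point have equivalent quasi-coherent derived categories;
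\item[(iii)] away from a closed subset of $c_B(X)$ of codimension at least $2$ in $c_B(X)$, the kernel comes from the ordinary fiber product.
\end{enumerate}
\end{thm}

The Picard schemes need not be reduced. Taking $B=\Pic^0_X$ under the hypotheses of \cite[1.6]{LO} extends that theorem to the whole Albanese torsor.

\begin{pg}[The ordinary fiber product]
It is natural to hope that \cite[1.3]{LO} holds as stated, with the ordinary fiber product, and with $A=T$. By \ref{T:canonical} it does when $\kappa\leq1$. It fails in every other Kodaira dimension, and we can estimate by how much. Let $\mls I$ be the ideal of $U_X\times_TU_Y$ in $U_X\times U_Y$, and let $Z_N$ be the closed subscheme defined by $\mls I^N$.
\end{pg}

\begin{thm}\label{T:ordinary}
\textup{(i)} Let $X$ be a minimal surface of general type over an algebraically closed field. The kernels of all autoequivalences of $D(X)$ come from the ordinary fiber product over the canonical model if and only if $K_X$ is ample.

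\textup{(ii)} Let $2\leq\kappa\leq n$. Over every algebraically closed field there is a smooth projective $n$-fold of Kodaira dimension $\kappa$, with semiample canonical bundle, which has an autoequivalence whose kernel is not a direct summand of any pushforward from $Z_{\lfloor\kappa/2\rfloor}$.

\textup{(iii)} If $k$ has characteristic $0$ and $\kappa\geq1$, then $P|_{U_X\times U_Y}$ is always the pushforward of an object of $D(Z_{2\kappa})$.
\end{thm}

\begin{remark}
The ordinary fiber product is also insufficient for the Albanese fibration; see \ref{P:nodal}. In characteristic $0$ and for $\kappa\geq 2$, parts (ii) and (iii) place the least thickening that always works between $\lfloor\kappa/2\rfloor+1$ and $2\kappa$. We do not determine its exact value.
\end{remark}

\begin{pg}
Section \ref{S:descent} proves \ref{T:criterion} and \ref{T:support}. In place of cosimplicial gluing we regard a descent as a module structure on $P$. Section \ref{S:canonical} applies a graded form of this argument to the canonical ring. Section \ref{S:albanese} treats the Albanese fibration, where it is now enough to compute supports. Section \ref{S:ordinary} proves \ref{T:ordinary}. The counterexamples come from products of spherical twists whose kernels approximate the structure sheaf of the derived fiber product.
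\end{pg}

\begin{pg}[Conventions]
Functors between derived categories are derived, and gradings are cohomological. We write $\Dq$ for the stable $\infty$-category of quasi-coherent complexes, and $D$ for its subcategory of bounded complexes with coherent cohomology. Derived schemes are modeled on simplicial commutative rings. Base change in derived cartesian squares and the projection formula are used for quasi-compact separated morphisms. Varieties are geometrically integral. Functors are exact and $k$-linear, so a fully faithful functor between smooth projective varieties has a kernel, unique up to isomorphism \cite{Orlov}. Pullbacks of line bundles to a product are omitted from the notation.
\end{pg}

\section{Descent of complexes and relative kernels}\label{S:descent}

\subsection{Module structures}

The principle that an action up to homotopy can be made strict when negative self-extensions vanish is due to Keller \cite{Keller}; see also \cite{RVdB}. We need the following form of it.

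\begin{pg}
Let $C$ be a $\mathbf Z^r$-graded simplicial commutative ring, where $r\geq0$, and let $A$ be an ordinary commutative $\pi_0C$-algebra with a compatible grading. Set
$$
\mls B:=[\Spec(C)/\Gm^r],\qquad \mls B':=[\Spec(A)/\Gm^r].
$$
Let $h:W\to\mls B$ be a morphism from a derived scheme, and put $L_m:=h^*C(m)$ for $m\in\mathbf Z^r$. For $P\in\Dq(W)$ we have the graded $\pi_0C$-algebra
$$
E:=\bigoplus_m\Hom(P,P\otimes L_m).
$$
\end{pg}

\begin{lem}\label{L:lift}
Assume that $\Ext^i(P,P\otimes L_m)=0$ for all $i<0$ and all $m$. Then the space of descents of $P$ to $W\ltimesover{\mls B}\mls B'$ is equivalent to the set of graded $\pi_0C$-algebra homomorphisms $A\to E$.
\end{lem}

\begin{proof}
Let $\mls V$ be the symmetric monoidal $\infty$-category of connective graded $C$-modules. It acts on $\Dq(W)$ through $h^*$. The morphism $W\ltimesover{\mls B}\mls B'\to W$ is affine with algebra $h^*A$, so a descent of $P$ is the same as an $A$-module structure on $P$.

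The functor $M\mapsto\Map(h^*M\otimes P,P)$ on $\mls V$ takes colimits to limits. It is therefore represented by an object $\mls E$. By \cite[4.7.1.40--41]{HA}, this object is an associative algebra in $\mls V$, and the space of $A$-module structures on $P$ is the space of algebra maps $A\to\mls E$. Taking $M=C(-m)$ gives
$$
\pi_i(\mls E_m)=\Ext^{-i}(P,P\otimes L_m),\qquad i\geq0.
$$
Thus $\mls E$ is the discrete algebra $E$. The functor $\pi_0$ is a monoidal left adjoint to the inclusion of the discrete objects in $\mls V$. Hence the space of algebra maps $A\to E$ is the set of ordinary homomorphisms.
\end{proof}

\subsection{Proof of \ref{T:criterion}}

The conditions are necessary, because $f^*a$ and $g^*a$ become homotopic on the derived fiber product. Assume that they hold.

For $V\subset T$ open, let $\mls D(V)\subset\Dq(W_V)$ be the full subcategory of complexes supported on the closed subset $Z_V:=f^{-1}(V)\times_Vg^{-1}(V)$. If $\{V_i\}$ covers $V$, then the $W_{V_i}$ together with $W_V\setminus Z_V$ cover $W_V$. Also $W_{V_i}\cap W_{V_j}=W_{V_i\cap V_j}$. Zariski descent therefore shows that $\mls D$ is a sheaf of $\infty$-categories on $T$. The same is true of $V\mapsto\Dq(f^{-1}(V)\ltimesover Vg^{-1}(V))$, and $\epsilon_*$ is a morphism from this sheaf to $\mls D$. By (a), $P$ is a section of $\mls D$. So the spaces $\mls L(V)$ of descents of $P_V$ form a sheaf on $T$.

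Let $V=\Spec(A)$ be small, mapping into $\Spec(\Lambda)\subset S$. Apply \ref{L:lift} with $r=0$, with $C=A\otimes^{\mathbf L}_\Lambda A$, and with $h=f\times g:W_V\to\Spec(C)$. It shows that $\mls L(V)$ is the set of $\pi_0C$-algebra maps $A\to\End(P_V)$. The map $\pi_0C\to A$ is surjective, and its kernel is generated by the elements $a\otimes1-1\otimes a$. By (b), there is exactly one such algebra map.

An open subset of a small open set has a covering whose finite intersections are all small, so $\mls L$ is contractible on it. Now cover $T$ by small open sets. Their finite intersections are of the kind just treated, so $\mls L(T)$ is contractible.\qed

\begin{pg}\label{P:compare}
We explain how to recover \cite[1.1]{LO}. There $T$ is flat over $S$ and $f$ or $g$ is flat, so both derived fiber products are ordinary. Define $\delta_0,\delta_1:W\to X\times_ST\times_SY$ by $\delta_0(x,y)=(x,f(x),y)$ and $\delta_1(x,y)=(x,g(y),y)$. The proof in \cite{LO} uses that these are closed immersions. This makes $X\times_TY$ closed in $W$, which is our only use of the separatedness of $T$. One is given a perfect complex $P$ with $\mathrm{pr}_{1*}\mls RHom(P,P)\in D^{\geq0}(X)$, and an isomorphism $\varphi:\delta_{0*}P\simeq\delta_{1*}P$ with $\mathrm{pr}_{13*}\varphi=\mathrm{id}$.

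Comparing the supports of $\delta_{0*}P$ and $\delta_{1*}P$ gives (a). The map $\varphi$ commutes with functions pulled back from the middle factor, and applying $\mathrm{pr}_{13*}$ gives (b). By (a),
$$
\Ext^i(P_V,P_V)=H^i(f^{-1}(V),\mathrm{pr}_{1*}\mls RHom(P,P)),
$$
which vanishes for $i<0$. So there is a unique descent. It has the same amplitude as $P$, because $\epsilon_*$ is $t$-exact and conservative.

It remains to see that this descent induces $\varphi$. Base change gives $\delta_1^*\delta_{0*}P\simeq\epsilon_*\epsilon^*P$. So isomorphisms $\varphi$ as above correspond by adjunction to certain retractions of the unit $P\to\epsilon_*\epsilon^*P$. Over a small open set the cone of the unit is $h^*M\otimes P$, where $M=\mathrm{Cone}(C\to A)$ lies in degrees $\leq-1$. The space of maps from this cone to $P$ is contractible, since $\mls E$ is discrete. By the sheaf argument above, the same holds globally. Hence the retraction is unique.
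\end{pg}

\begin{example}
The vanishing hypothesis in \ref{T:criterion} cannot be omitted. Take $S=Y=\Spec(k)$ and $X=T=\Spec(k[t]/t^2)$, with $f$ the identity, and let $P$ be the cone of $t:\OO_X\to\OO_X$. Multiplication by $t$ on $P$ is null-homotopic, so (a) and (b) hold. But $X\ltimesover TY=\Spec(k)$, and no nonzero pushforward from $\Spec(k)$ is perfect.
\end{example}

\subsection{Proof of \ref{T:support}}

Assume that $P$ is supported on $X\times_TY$. Let $V$ be small and put $U=f^{-1}(V)$. The set $Z_V$ is closed in $U\ltimesover SY$ and contained in $W_V$. So $P_V$ has the same self-extensions as the restriction of $P$ to $U\ltimesover SY$. In particular the negative ones vanish, and $\End(P_V)=\Gamma(U,\OO_X)$.

For $a\in\Gamma(V,\OO_T)$, the function $e=f^*a-g^*a$ thus acts on $P_V$ as some $u\in\Gamma(U,\OO_X)$. Let $U'\subset U$ be the locus where $u$ is invertible. Over $U'$, the function $e$ acts invertibly on the cohomology sheaves of $P_V$. It also acts locally nilpotently, since they are supported on $Z_V$, where $e$ vanishes. Hence $P$ is zero over $U'$, and by simplicity $U'$ is empty. As $X$ is reduced, $u=0$. Thus (b) holds and \ref{T:criterion} applies.

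The assertion about fully faithful functors is contained in the next lemma.\qed

\begin{lem}\label{L:simple}
Let $P$ be the kernel of a fully faithful functor $\Phi:D(X)\to D(Y)$ between smooth projective varieties. Let $u:U\to X$ be an open immersion or a morphism from an affine $k$-scheme, put $P_u:=(u\times1)^*P$, and let $N$ be a line bundle on $U$. Then
$$
\Ext^i(P_u,P_u\otimes N)=0\ \text{ for }i<0,\qquad\Hom(P_u,P_u\otimes N)=\Gamma(U,N).
$$
\end{lem}

\begin{proof}
The mapping spaces form a sheaf on $U$, so we may assume that $U=\Spec(A)$. The kernel defines a colimit-preserving functor $1\times\Phi:\Dq(U\times X)\to\Dq(U\times Y)$. It sends the compact generators $A\otimes_kG$, for $G\in D(X)$, to the compact objects $A\otimes_k\Phi(G)$. It is fully faithful on them, since
$$
\RHom(A\otimes_kG,A\otimes_kG')=A\otimes_k\RHom(G,G').
$$
So it is fully faithful. If $\gamma:U\to U\times X$ is the graph of $u$, then $1\times\Phi$ sends $\gamma_*N$ to $P_u\otimes N$. The assertions hold for the sheaves $\gamma_*\OO_U$ and $\gamma_*N$, and the lemma follows.
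\end{proof}

\subsection{Kernels of equivalences}

Until the end of Section \ref{S:albanese}, $P$ is the kernel of an equivalence $\Phi$ between smooth projective varieties, and $\Sigma\subset X\times Y$ is its support. The same complex defines an equivalence from $D(Y)$ to $D(X)$, so \ref{L:simple} applies on both sides. For $y\in Y(\bar k)$ it gives $\End(P_y)=\bar k$. Hence the fibers of $\Sigma$ over $Y$, and likewise over $X$, are nonempty and geometrically connected.

The next statement shows that only one of the morphisms $f$ and $g$ has to be given. Its topological part follows the method of \cite{Kawamata} and \cite[Theorem A]{CLP}.

\begin{prop}\label{P:onesided}
Let $f:X\to T$ be a morphism to a separated $k$-scheme of finite type. There is a morphism $g:Y\to T$ for which $P$ descends to $X\ltimesover TY$ if and only if $f(\Supp P_y)$ is finite for every $y\in Y(\bar k)$. The morphism $g$ is unique.
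\end{prop}

\begin{proof}
The condition is clearly necessary. If it holds, then $f(\Supp P_y)$ is a single point, by connectedness. So the image of $\Sigma$ in $T\times Y$ is proper over $Y$ and bijective to it on $\bar k$-points, and hence homeomorphic to $Y$. We obtain a continuous map $g:Y\to T$ with $g\circ\mathrm{pr}_2=f\circ\mathrm{pr}_1$ on $\Sigma$.

For $V\subset T$ open, $\Sigma$ meets $f^{-1}(V)\times Y$ and $X\times g^{-1}(V)$ in the same set. By \ref{L:simple} we get homomorphisms of $k$-algebras
$$
g^\sharp:\Gamma(V,\OO_T)\xrightarrow{f^*}\End(P_V)=\Gamma(g^{-1}(V),\OO_Y),
$$
compatible with restriction. Let $a\in\Gamma(V,\OO_T)$, and let $w\in\Sigma$ lie over $V$. The function $f^*a-g^\sharp a$ kills some nonzero stalk $\mls H^i(P)_w$, so it vanishes at $w$. Since $\Sigma\to Y$ is surjective, it follows that $(g,g^\sharp)$ is a morphism of locally ringed spaces. It also follows that $\Sigma\subset X\times_TY$. Now apply \ref{T:support}.

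For uniqueness, condition (a) of \ref{T:criterion} determines $g$ on points, and condition (b) determines it on functions.
\end{proof}

\begin{lem}\label{L:basechange}
Let $\mls T$ be a separated $k$-scheme or a stack of the form $[\Spec(R)/\Gm]$, and suppose that $P$ is the pushforward of $P_0\in\Dq(X\ltimesover{\mls T}Y)$. For every affine morphism of derived stacks $\mls T'\to\mls T$, the pullback of $P_0$ defines an equivalence
$$
\Dq(X\ltimesover{\mls T}\mls T')\simeq\Dq(Y\ltimesover{\mls T}\mls T'),
$$
which commutes with pullback from, and pushforward to, $X$ and $Y$.
\end{lem}

\begin{proof}
Let $p$ and $q$ be the projections from $X\ltimesover{\mls T}Y$. By the projection formula, the functor $q_*(P_0\otimes p^*(-))$ is $\Dq(\mls T)$-linear, and its underlying functor is the equivalence $\Phi:\Dq(X)\to\Dq(Y)$. It therefore induces an equivalence between the categories of modules over the algebra $\OO_{\mls T'}\in\Dq(\mls T)$, compatible with the free and forgetful functors. These module categories are the two sides of the displayed formula. By base change, the induced functor has the stated kernel.
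\end{proof}

\section{Canonical fibration}\label{S:canonical}

\begin{pg}
The only property of the canonical bundle that we use is the isomorphism $P\otimes K_X\simeq P\otimes K_Y$ of \cite[5.22]{Huybrechts}. So let $L$ and $M$ be any line bundles on $X$ and $Y$, with an isomorphism
$$
z:P\otimes L\simeq P\otimes M.
$$
We prove \ref{T:canonical} and \ref{C:fibers} for $R=\bigoplus_{n\geq0}\Gamma(X,L^{\otimes n})$, with $\kappa$ the Iitaka dimension of $L$.

Consider the bigraded ring
$$
E:=\bigoplus_{a,b\in\mathbf Z}\Hom\bigl(P,P\otimes L^{\otimes a}\otimes M^{\otimes b}\bigr).
$$
The isomorphism $z$ is a unit of $E$ of degree $(-1,1)$. Since $P\otimes L^{\otimes a}\otimes M^{\otimes b}\simeq P\otimes L^{\otimes(a+b)}$, Lemma \ref{L:simple} shows that the corresponding negative Ext groups vanish. It also gives
$$
E_{n,0}=\Gamma(X,L^{\otimes n}),\qquad E_{0,n}=\Gamma(Y,M^{\otimes n}).
$$
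These elements are central, because they act by multiplication by sections. Therefore
\begin{equation}\label{E:tau}
\tau(s):=z^ns,\qquad s\in R_n,
\end{equation}
defines an isomorphism of graded rings from $R$ to the section ring of $M$. For the canonical bundles this is the usual isomorphism \cite[4.4]{Toda}. We use it to define $Y\to\mls T$.
\end{pg}

\subsection{Proof of \ref{T:canonical} (i)}

We have $\mls T\times\mls T=[\Spec(R\otimes_kR)/\Gm^2]$. The diagonal of $\mls T$ is the affine morphism given by the bigraded $R\otimes_kR$-algebra
$$
A=R[\zeta^{\pm1}],\qquad s\otimes1\mapsto s,\quad1\otimes s\mapsto\zeta^ns\quad(s\in R_n),
$$
where $\zeta$ has degree $(-1,1)$. By \eqref{E:tau}, sending $\zeta$ to $z$ defines a homomorphism of bigraded $R\otimes_kR$-algebras $A\to E$. By \ref{L:lift} this gives a descent of $P$ to
$$
(X\times Y)\ltimesover{\mls T\times\mls T}\mls T=X\ltimesover{\mls T}Y.\qed
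$$

\subsection{Proof of \ref{T:canonical} (ii) and (iii)}

Let $s\in R$ be nonzero and homogeneous of positive degree. Let $X_s$ and $Y_s$ be the nonvanishing loci of $s$ and $\tau(s)$. They are the preimages of $D_+(s)=\Spec(R_{(s)})$. By \eqref{E:tau}, $s$ acts invertibly on a stalk of a cohomology sheaf of $P$ if and only if $\tau(s)$ does. Nakayama's lemma gives
\begin{equation}\label{E:samesupport}
\Sigma\cap(X_s\times Y)=\Sigma\cap(X\times Y_s).
\end{equation}
Taking the union over $s$ proves the first assertion of (ii). It follows that $P|_{U_X\times U_Y}$ is simple over $U_X$.

For $s'/s^m\in R_{(s)}$, the functions $s'/s^m$ and $\tau(s')/\tau(s)^m$ act in the same way on $P|_{X_s\times Y_s}$, again by \eqref{E:tau}. So $P|_{U_X\times U_Y}$ is supported on $U_X\times_TU_Y$, and (ii) follows from \ref{T:support}.

For (iii), it suffices to find $A$ over which $c_X$ is flat. A dense such $A$ exists by generic flatness for morphisms of finite type to an integral scheme \cite[Tag 052A]{stacks}.

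The ring $R_{(s)}=\Gamma(X_s,\OO_X)$ is a normal domain. Its fraction field is a subfield of $k(X)$ of transcendence degree $\kappa$. If $\kappa=0$, the ring is a field. If $\kappa=1$, it is a Dedekind domain by the Krull--Akizuki theorem. In both cases the local rings of $X_s$ are torsion-free over it, so $c_X$ is flat.

If $R$ is finitely generated, then $T$ is a normal variety, and the same argument gives flatness over the points of codimension at most $1$. The image of the nonflat locus is constructible and contains no such point. So its closure has codimension at least $2$.\qed

\subsection{Proof of \ref{C:fibers}}

For (i), choose $s$ with $t\in D_+(s)$, and apply \ref{L:basechange} to
$$
\mls T'=[\Spec(R_s\otimes^{\mathbf L}_{R_{(s)}}k(t))/\Gm].
$$
Its pullbacks to $X$ and $Y$ are the derived fibers over $t$.

For (ii), take instead the stack defined by the Koszul algebra of $s_1,\dots,s_r$ over $R$. Its pullbacks are the derived zero loci $X'$ and $Y'$. By \eqref{E:samesupport}, $\Sigma$ meets $X'\times Y$ and $X\times Y'$ in the same set. This set maps properly onto $X'$ and onto $Y'$, with connected fibers. It therefore defines a bijection between connected components, which the equivalence respects.

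A component of codimension $r$ is an ordinary scheme. A complex on it is bounded and coherent if and only if its pushforward to the ambient variety is. Since the equivalence commutes with pushforward, it restricts to $D(C)\simeq D(C^\dagger)$.\qed

\begin{example}
One cannot replace $U_X$ and $U_Y$ in \ref{T:canonical} (ii) by the largest open sets to which the canonical maps extend. Such a statement appears in parentheses in \cite[3.4 (a)]{LO}. The following example over $\mathbf C$ shows that it fails.

Let $V_0$ be the projective completion of the bundle $\OO(-1)\oplus\OO(-2)$ over $\mathbf P^1$, and let $V_0\to\overline V$ be the toric contraction of the zero section $\Gamma$. Note that $K_{V_0}\cdot\Gamma=1$. Let $X_0$ be the blowup of $V_0$ along $\Gamma$. The exceptional divisor is $\mathbf F_1$. Its negative section has normal bundle $\OO(-1)^{\oplus 2}$ and spans an extremal ray. Flopping it gives a smooth projective toric threefold $Y_0$ over $\overline V$.

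Pull back $V_0$, $X_0$, and $Y_0$ along a double cover of $\overline V$ branched over a general, sufficiently ample divisor. We get smooth projective threefolds $V$, $X$, and $Y$, with $K_V$ ample, and with $D(X)\simeq D(Y)$ by \cite{BO}. The canonical map of $X$ is the morphism $X\to V$. The canonical map $Y\dashrightarrow V$ is not a morphism, since $X\to V$ does not contract the flopping curves. Yet the support of any kernel of an equivalence maps onto $Y$.
\end{example}

\section{Albanese fibration}\label{S:albanese}

\begin{pg}
We recall the facts that we need. There is a universal morphism $X\to\mathbf T_X$ to a torsor under an abelian variety $\Alb_X$. Its formation commutes with field extensions, and pullback identifies $\Pic^0_{\mathbf T_X}=\Alb_X^\vee$ with $(\Pic^0_X)_{\mathrm{red}}$; see \cite[Appendix A]{Wittenberg}. For an abelian subvariety $B\subset\Pic^0_X$, the torsor $\mathbf T_B$ is the pushout of $\mathbf T_X$ along $\Alb_X\to B^\vee$. Then $c_B^*$ identifies $\Pic^0_{\mathbf T_B}$ with $B$.

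Rouquier's isomorphism \cite[4.18]{Rouquier} is an isomorphism of algebraic groups given by conjugation by $\Phi$. For $\alpha\in\Pic^0_X(\bar k)$ and $\beta\in\Pic^0_Y(\bar k)$, uniqueness of kernels gives
\begin{equation}\label{E:rouquier}
\rho(\alpha)=\beta\iff P_{\bar k}\otimes\alpha\simeq P_{\bar k}\otimes\beta.
\end{equation}
\end{pg}

The determinant argument in the next lemma is the one used in \cite[\S3]{LO}.

\begin{lem}\label{L:contracted}
If $B$ is Rouquier-stable, then $c_B(\Supp P_y)$ is finite for every $y\in Y(\bar k)$.
\end{lem}

\begin{proof}
We may assume that $k=\bar k$. By \eqref{E:rouquier}, $P_y\otimes\alpha\simeq P_y$ for every $\alpha\in B(k)$. Let $\nu:C\to X$ be the normalization of an integral curve in $\Supp P_y$. Choose a cohomology sheaf of $P_y$ whose support contains this curve. Its ordinary pullback to $C$, modulo torsion, is a vector bundle of some rank $r>0$, and it is invariant under tensoring with $\nu^*\alpha$. Taking determinants shows that $\nu^*\alpha^{\otimes r}$ is trivial.

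As $B(k)$ is divisible, the homomorphism $B\to\Pic^0_C$ is zero. Its dual is the homomorphism $\mathrm{Jac}(C)\to B^\vee$ induced by $c_B\circ\nu$, so $c_B\circ\nu$ is constant. Thus $c_B$ contracts every curve in the projective set $\Supp P_y$.
\end{proof}

\subsection{Proof of \ref{T:albanese}}

If $B$ is Rouquier-stable, then $g$ exists and is unique by \ref{L:contracted} and \ref{P:onesided}. Conversely, suppose that $P$ descends for some $g$. For $\alpha\in\Pic^0_{\mathbf T_B}(\bar k)$ the projection formula gives $P_{\bar k}\otimes c_B^*\alpha\simeq P_{\bar k}\otimes g^*\alpha$. By \eqref{E:rouquier}, $\rho\circ c_B^*$ and $g^*$ agree on $\bar k$-points. They agree as morphisms, because their source is reduced. Hence $B$ is Rouquier-stable.

This also shows that $g^*:\Pic^0_{\mathbf T_B}\to\Pic^0_Y$ is a closed immersion. Let $B'$ be its image. The morphism $\mathbf T_Y\to\mathbf T_B$ induced by $g$ is equivariant for the dual of $g^*$, so it induces an isomorphism $\mathbf T_{B'}\simeq\mathbf T_B$. This proves (i). Part (ii) follows from \ref{L:basechange}.

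For (iii), let $X\to\overline T\to\mathbf T_B$ be the Stein factorization. The condition of \ref{P:onesided} holds for $X\to\overline T$ as well. So $P$ descends to $X\ltimesover{\overline T}Y$ for some morphism $Y\to\overline T$, which lifts $g$ by uniqueness. Since $\overline T$ is normal, $X\to\overline T$ is flat outside a closed subset of $\overline T$ of codimension at least $2$. Away from the image of this subset in $c_B(X)$, the descent lives on the ordinary scheme $X\times_{\overline T}Y$. This is a closed subscheme of $X\times_{\mathbf T_B}Y$.\qed

\section{The ordinary fiber product}\label{S:ordinary}

\subsection{An obstruction}

\begin{lem}\label{L:obstruction}
Let $W$ be a scheme, let $Z\subset W$ be a closed subscheme with ideal $\mls I$, and let $u:\OO_W\to K$ be a morphism in $\Dq(W)$.
\begin{enumerate}
\item[(i)] If $K$ is a direct summand of a pushforward from $Z$, then the composite $\mls I\to\OO_W\to K$ is zero.
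\item[(ii)] Suppose that $K$ is indecomposable and lies in degrees $\leq0$, and that $\mls H^0(u)$ is surjective with kernel $\mls I$. If the composite in \textup{(i)} is zero, then $K\simeq\OO_Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By adjunction, every map from $\OO_W$ to a pushforward from $Z$ factors through $\OO_Z$. This gives (i). In (ii), $u$ factors through a map $\OO_Z\to K$, and the composite $\OO_Z\to K\to\mls H^0(K)$ is an isomorphism. So $\OO_Z$ is a direct summand of $K$.
\end{proof}

\subsection{Surfaces with $(-2)$-curves}

\begin{pg}\label{P:surface}
Let $k$ be algebraically closed. Let $f:X\to T$ be a birational morphism from a smooth projective surface to a normal projective surface. Assume that its exceptional curves $C_1,\dots,C_r$ are smooth rational curves of self-intersection $-2$, and that $r\geq1$. Then $T$ has rational double points, so $f_*\OO_X=\OO_T$, and the $C_i$ are the simple roots of a finite root system \cite{Artin}.

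Let $\mls C\subset D(X)$ be the kernel of $f_*$, and let $\mls A\subset\mls C$ be the subcategory of sheaves. The fibers of $f$ have dimension at most $1$. So a complex is killed by $f_*$ if and only if each of its cohomology sheaves is \cite[3.1]{Bridgeland}. Hence the standard $t$-structure restricts to $\mls C$, with heart $\mls A$. This category is studied in \cite{BB}; we prove the little that we need.

The first Chern class of a nonzero object of $\mls A$ is a nonzero effective combination of the $C_i$. So $\mls A$ has finite length, and the sheaves $E_i:=\OO_{C_i}(-1)$ are simple objects. There are no others. Indeed, if $G$ is simple, negative definiteness gives an $i$ with
$$
\chi(E_i,G)=-C_i\cdot c_1(G)>0.
$$
By Serre duality there is then a nonzero map $E_i\to G$ or $G\to E_i$, so $G\simeq E_i$.

Let $\Theta_i$ be the spherical twist with kernel $\mathrm{Cone}(E_i^\vee\boxtimes E_i\to\OO_\Delta)$. It is an autoequivalence \cite{ST}. We have $\Theta_i^{-1}E_i=E_i[1]$, and for $j\neq i$ there is an exact sequence
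\begin{equation}\label{E:twist}
0\to E_i^{\oplus\, C_i\cdot C_j}\to\Theta_i^{-1}E_j\to E_j\to0.
\end{equation}
So $\Theta_i^{-1}$ preserves $\mls C$, and it acts on $K_0(\mls C)=\bigoplus\mathbf ZC_j$ by the simple reflection $s_i$.
\end{pg}

The following lemma is a standard consequence of the description of twists as simple tilts; compare \cite{BT}.

\begin{lem}\label{L:shift}
There is a product $\Psi$ of the functors $\Theta_i^{-1}$ with $\Psi(\mls A)\subset\mls A[1]$.
\end{lem}

\begin{proof}
Consider the products $\Psi$ for which $\Psi(\mls A)$ lies in degrees $-1$ and $0$. The identity is one of them. Choose one whose image $w$ in the Weyl group has maximal length.

Put ${}'\mls C^{\leq0}=\Psi(\mls C^{\leq0})$ and ${}'\mls C^{\geq0}=\Psi(\mls C^{\geq0})$. Then ${}'\mls C^{\leq0}\subset\mls C^{\leq0}$ and ${}'\mls C^{\geq0}\subset\mls C^{\geq-1}$. Taking orthogonals gives $\mls C^{\geq0}\subset{}'\mls C^{\geq0}$ and $\mls C^{\leq-1}\subset{}'\mls C^{\leq0}$. For $G\in\Psi(\mls A)$, it follows that all terms of the triangle
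$$
\mls H^{-1}(G)[1]\to G\to\mls H^0(G)
$$
lie in $\Psi(\mls A)$, so the triangle is a short exact sequence there. Each simple object $\Psi(E_i)$ therefore lies in $\mls A$ or in $\mls A[1]$.

Suppose that $\Psi(E_i)\in\mls A$. Then $w(C_i)$ is a positive root, so $ws_i$ is longer than $w$. But $\Psi\Theta_i^{-1}(E_i)=\Psi(E_i)[1]$ lies in degree $-1$. By \eqref{E:twist}, the other objects $\Psi\Theta_i^{-1}(E_j)$ lie in degrees $-1$ and $0$. This contradicts the choice of $\Psi$. So every $\Psi(E_i)$ lies in $\mls A[1]$.
\end{proof}

The idea that high powers of a braid converge to a projector comes from link homology \cite{Rozansky,Cautis}. Here the projector is $f^*f_*$.

\begin{prop}\label{P:counter}
Let $n\geq2$, let $K$ be the kernel of $\Psi^n$, and let $\mls I$ be the ideal of $Z:=X\times_TX$ in $X\times X$. Then $K$ descends to $X\ltimesover TX$. However, there is a map $u:\OO_{X\times X}\to K$ whose restriction to $\mls I$ is nonzero. In particular, $K$ is not a direct summand of a pushforward from $Z$.
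\end{prop}

\begin{proof}
The kernels of the $\Theta_i^{\pm1}$ are supported on $Z$, and this property is preserved by convolution. So $K$ descends by \ref{T:support}.

Let $Q:=(f\times f)^*\OO_{\Delta_T}$. It lies in degrees $\leq0$ and has coherent cohomology. The natural map $\OO_{X\times X}\to Q$ identifies $\mls H^0(Q)$ with $\OO_Z$. Let $N$ be the cone of $Q\to\OO_Z\to\OO_{\Delta_X}$. For a closed point $x\in X$ with image $t\in T$, restriction to $\{x\}\times X$ gives
$$
Q_x=f^*k(t),\qquad N_x=\mathrm{Cone}(f^*k(t)\to k(x)).
$$
The last map is surjective on $\mls H^0$. It becomes an isomorphism after applying $f_*$, because $f_*\OO_X=\OO_T$. Thus $N_x$ lies in degrees $\leq-1$, and its cohomology sheaves lie in $\mls A$.

Let autoequivalences act on $\Dq(X\times X)$ through the second factor. This action commutes with restriction to $\{x\}\times X$. It has finite cohomological amplitude, and it preserves bounded above complexes with coherent cohomology. Since $E_i^\vee\simeq E_i[-1]$, we have
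$$
\RHom(E_i,Q_x)=R\Gamma(T,f_*(E_i^\vee)\otimes k(t))=0.
$$
So $Q\to(1\times\Theta_i)Q$ is an isomorphism on every $\{x\}\times X$, and hence an isomorphism by Nakayama's lemma. Therefore $(1\times\Psi^n)Q\simeq Q$. Applying $1\times\Psi^n$ to the triangle defining $N$ gives a triangle
$$
Q\to K\to N',\qquad N'_x=\Psi^n(N_x).
$$
By \ref{L:shift}, and the finite amplitude of $\Psi^n$, each $N'_x$ lies in degrees $\leq-n-1$. By Nakayama's lemma, so does $N'$. Hence $K$ lies in degrees $\leq0$, and $\mls H^0(Q)\to\mls H^0(K)$ is an isomorphism.

Let $u$ be the composite $\OO_{X\times X}\to Q\to K$. Since $\End(K)=k$, the hypotheses of \ref{L:obstruction} (ii) hold. If $u$ vanished on $\mls I$, we would have $K\simeq\OO_Z$. The sheaf $E_1$ has a resolution by two line bundles, so
$$
\Psi^n(E_1)=\mathrm{pr}_{2*}(\mathrm{pr}_1^*E_1\otimes\OO_Z)
$$
would lie in degrees $\geq-1$. But it is a nonzero object of $\mls A[n]$, and $n\geq2$. This contradiction shows that $u$ is nonzero on $\mls I$. The last assertion follows from \ref{L:obstruction} (i).
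\end{proof}

\begin{remark}
The complex $K$ satisfies every hypothesis of \cite[1.1]{LO} other than flatness. For a single $(-2)$-curve it is the kernel of $\Theta_1^{-n}$, so already the square of an inverse spherical twist is a counterexample.
\end{remark}

\begin{pg}\label{P:nodal}
Here is an explicit surface, in any characteristic. Let $\widetilde J$ be the blowup of an abelian threefold $J$ at a point, with exceptional divisor $G$. Choose an ample divisor $H$ on $J$ for which $H-2G$ is very ample on $\widetilde J$. A general $X\in|H-2G|$ is a smooth connected surface. It meets $G$ in a smooth conic $C$, and $C^2=G\cdot C=-2$ on $X$. The image $T\subset J$ of $X$ is a divisor with one singular point, so it is normal. By adjunction $K_X=H|_X$. So $X$ is a minimal surface of general type with canonical model $T$.

The kernel $K$ of \ref{P:counter} is supported on $\Delta\cup(C\times C)$, and the Albanese morphism contracts $C$. So $K$ descends to $X\ltimesover{\mathbf T_X}X$. It does not come from $X\times_{\mathbf T_X}X$, which is a closed subscheme of $X\times_JX=X\times_TX$. Thus the exceptional set in \ref{T:albanese} (iii) cannot be omitted, and it can have codimension exactly $2$.
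\end{pg}

\subsection{Proof of \ref{T:ordinary} (i) and (ii)}

For (i), if $K_X$ is ample then $c_X$ is an isomorphism, and \ref{T:canonical} (ii) applies. Otherwise $c_X:X\to T$ is a morphism as in \ref{P:surface}; see \cite[9.1]{Badescu}. Then \ref{P:counter} gives the required autoequivalence. It induces the identity on $T$, by the uniqueness in \ref{P:onesided}.

For (ii), put $m=\lfloor\kappa/2\rfloor$. Let $X$ be the surface of \ref{P:nodal}, and let $K$, $u$, and $\mls I$ be as in \ref{P:counter}. Let $V$ be a product of $\kappa-2m$ curves of genus $2$ and $n-\kappa$ elliptic curves. Then $X':=X^m\times V$ has dimension $n$, Kodaira dimension $\kappa$, and semiample canonical bundle. Its canonical model $T'$ is the product of those of the factors. The complex
$$
K':=K^{\boxtimes m}\boxtimes\OO_{\Delta_V}
$$
is the kernel of an autoequivalence, and it is supported on $X'\times_{T'}X'$.

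Let $\mls I'$ be the ideal of $X'\times_{T'}X'$. It contains each of the $m$ pullbacks of $\mls I$. So the natural map $\mls I^{\boxtimes m}\boxtimes\OO_{V\times V}\to\OO_{X'\times X'}$ factors through $(\mls I')^m$. Its composite with
$$
u^{\boxtimes m}\boxtimes1:\OO_{X'\times X'}\to K'
$$
is an external product of nonzero maps, so it is nonzero by the K\"unneth formula. Now apply \ref{L:obstruction} (i) to $(\mls I')^m$.\qed

\subsection{A uniform thickening}

In characteristic $0$ the canonical ring is finitely generated \cite{BCHM}, so $T$ is a variety of dimension $\kappa$. Part (iii) of \ref{T:ordinary} therefore follows from \ref{T:canonical} (ii) and the next result, applied to $U_X$ and $U_Y$. The passage to a blowup is borrowed from proofs of the Brian\c con--Skoda theorem, in particular from \cite{MMRS}.

\begin{prop}
Let $X$ and $Y$ be smooth varieties over a field of characteristic $0$, mapping to a separated scheme $T$ of finite type and of dimension $d\geq1$. Let $\mls I$ be the ideal of $X\times_TY$ in $W=X\times Y$. If $P\in D(W)$ descends to $X\ltimesover TY$, then $P$ is the pushforward of a bounded coherent complex on the subscheme defined by $\mls I^{2d}$.
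\end{prop}

\begin{proof}
We may assume that $\mls I\neq0$. Put $N=2d$. Let $B$ be the blowup of $T\times T$ along the diagonal, and let $E$ be the exceptional Cartier divisor, with equation $e\in\Gamma(B,\OO_B(E))$. Then $\dim E<N$. Let
$$
E':=B\ltimesover{T\times T}T,\qquad\mls J:=\tau_{\leq-1}\OO_{E'}\in\Dq(B).
$$

We claim that $E'\to B$ factors through the divisor $NE$. Since $\mls H^0(\OO_{E'})=\OO_E$, the image of $e$ in $H^0(B,\OO_{E'}(E))$ lifts to $H^0(B,\mls J(E))$. So the image of $e^N$ in $H^0(B,\OO_{E'}(NE))$ comes from $H^0(B,\mls J^{\otimes N}(NE))$. This group is zero, because $\mls J^{\otimes N}$ lies in degrees $\leq-N$ and is supported on a closed set of dimension less than $N$. Thus $e^N$ is null-homotopic on $E'$. A null-homotopy is the same as a factorization through the derived zero locus of $e^N$, which is $NE$. This proves the claim.

By \cite{Hironaka} there is a projective birational morphism $\pi:\widetilde W\to W$, with $\widetilde W$ smooth, such that $\mls I\OO_{\widetilde W}$ is the ideal of an effective Cartier divisor $F$, and such that $\pi_*\OO_{\widetilde W}=\OO_W$. The map $\widetilde W\to T\times T$ lifts to $B$, and $E$ pulls back to $F$. The claim gives a morphism over $\widetilde W$
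$$
\widetilde W\ltimesover W(X\ltimesover TY)=\widetilde W\ltimesover BE'\longrightarrow\widetilde W\ltimesover BNE=NF.
$$
By base change, $\pi^*P$ is a pushforward from the left side, and hence the pushforward of a complex $P_1$ on $NF$. This complex is bounded and coherent, because $\pi^*P$ is perfect. Finally, $P=\pi_*\pi^*P$ is the pushforward of $P_1$ along the proper morphism $NF\to W$, which factors through the subscheme defined by $\mls I^N$.
\end{proof}

\end{document}
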